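\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\def\tchi{\tilde\chi}
\def\tW{\widetilde W}
\def\tB{\widetilde B}
\def\hs{\hat s}
\def\cT{{\cal T}}
\def\cU{{\cal U}}
\def\eps{\epsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\begin{titlepage}
\begin{center}
{\Large\bf Reach of a muon collider for the heavy sleptons\\[4pt]
of natural supersymmetry}\\[1cm]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}
\begin{abstract}
\noindent
Natural supersymmetry places the first two sfermion generations at
10--40 TeV, far above the pair threshold of a 10 TeV $\mu^+\mu^-$ collider.
We show that such a machine can still probe the second generation left
sleptons over this range. For slepton mass $m$ and $y=s/m^2\le 1$, their
exchange removes a fraction of the inclusive wino pair sample lying between
$\langle\tau\rangle\,y(1+3y/8)/(1+y)^2$ and $\langle\tau\rangle\,y$, where
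$\langle\tau\rangle$ is the mean value of $\hs/s$. The bound holds at leading
order in the hard process, with electroweak logarithms resummed, for any wino
mass and any cuts on the momenta of the decay products. A sum rule free of
Sudakov double logarithms fixes the reference rate from the dijet spectrum.
At a standard benchmark point, 30 TeV sleptons remove 7--9\% of about
$3\times10^4$ events. With 10 ab$^{-1}$, the projected 95\% CL reach is about
70 TeV for statistical errors alone. It is 45 TeV if we assume the selection
performance of a published CLIC study and a 1\% systematic error. Direct pair
production stops at 5 TeV.
\end{abstract}
\end{titlepage}

\section{Introduction}
\label{sec:intro}

The LHC has pushed supersymmetry (SUSY) toward spectra with a wide spread of
masses. A future collider should therefore be judged both by the
superpartners it can produce and by what it can learn about the rest.

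\subsection{Heavy scalars in natural supersymmetry}

Models with low electroweak finetuning $\Delta_{EW}$\cite{rns} have higgsinos
below about 350 GeV, while top squarks and gauginos may lie at a few TeV.
Sfermions of the first two generations can be much heavier. On the string
landscape, their mass distribution peaks near 20 TeV and ends near 40 TeV,
which eases the SUSY flavor and CP problems\cite{flavor}. The 10--40 TeV
window is thus a characteristic prediction of the framework.

Baer, Barger, Bolich, Sengupta and Zhang\cite{bbbsz} recently surveyed natural
SUSY at a muon collider with $\sqrt s\le10$ TeV. From two-body cross sections
at a benchmark point, they found useful rates for higgsinos, winos, third
generation squarks and heavy Higgs bosons. They treated the 30 TeV sfermions
of that point as decoupled. Indeed, pair production requires $m<\sqrt s/2$.
Also, $R$-parity forbids the tree-level effects in Standard Model (SM)
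reactions that give a muon collider its long indirect reach for new vector
bosons\cite{smasher,hvt}.

\subsection{Virtual sleptons at lepton colliders}

Sleptons do enter gaugino pair production at tree level. The use of chargino
production to weigh an inaccessible sneutrino goes back to linear collider
studies\cite{tsukamoto,feng,choi}. Desch {\it et al.}\cite{desch} applied it to
a 2 TeV sneutrino using forward-backward asymmetries. The highest sensitivity
we know of for this method is the 10 TeV found by Zhu\cite{zhu}, at tree
level, for $e^+e^-$ collisions at 0.8--3 TeV.

These analyses cannot simply be rescaled to $\sqrt s=10$ TeV. The electroweak
Sudakov parameter there is $(\alpha_2/4\pi)\ln^2(s/m_W^2)\simeq0.24$, while
the effect sought is only $s/m^2\simeq0.06$--$0.11$ for $m=30$--$40$ TeV.
Emission of $W$ bosons changes the wino charges and turns beam muons into
neutrinos. Double logarithms survive even in inclusive rates, because the
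beams carry isospin\cite{ccc}. The tools for treating such radiation are
known\cite{ccc,bfw,mw,hmx,lepdf}, and have been applied to contact
interactions of SM particles\cite{chen}.

In this paper we construct a slepton signal that survives the radiation.
The new results are the following.
\begin{itemize}
\item Slepton exchange always depletes the inclusive wino sample for
$m\ge\sqrt s$. The deficit obeys the two-sided bound (\ref{eq:main}), in which
the wino mass, the cuts and the radiation enter through a single number.
\item The undepleted rate follows from the dijet spectrum through
Eq.~(\ref{eq:sumrule}), in which the double logarithms cancel.
\item The projected exclusion reach passes 40 TeV once the rate is known to
2.6\%.
\item A moment relation, Eq.~(\ref{eq:null}), tests the chiral origin of a
deficit without using the luminosity or the beam energy spectrum.
\end{itemize}
Sec.~\ref{sec:BM} gives the benchmark point and the wino decays. We derive the
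bound in Subsecs.~\ref{ssec:pair} and \ref{ssec:rad}, and the sum rule in
Subsec.~\ref{ssec:norm}. Rates and reach follow in Subsecs.~\ref{ssec:rates}
and \ref{ssec:reach}, and the moment relation in Subsec.~\ref{ssec:pol}.
Sec.~\ref{sec:conclude} contains our conclusions.

\section{Benchmark model and wino decays}
\label{sec:BM}

For numerical examples we use the NUHM3 benchmark (BM) point of
Ref.~\cite{bbbsz}, which has $\Delta_{EW}=25$. Table~\ref{tab:bm} lists the
inputs. We write $M$ for the wino mass and $m$ for the mass of the doublet
$(\tilde\nu_\mu,\tilde\mu_L)$. The beams are unpolarized. In hard amplitudes
we neglect the $W$, $Z$, $h$ and top masses, and the wino width. The winos
$\tchi_2^\pm$ and $\tchi_4^0$ then form a degenerate Majorana triplet $\tW^a$.

\begin{table}[htb]\centering
\begin{tabular}{lc}
\hline
parameter & value\\
\hline
$m\simeq m_0(1,2)$ & 30 TeV\\
$M=m_{\tchi_2^\pm}$ & 1936 GeV\\
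$m_{\tchi_3^0}$ (bino) & 1019 GeV\\
$\mu$ & 200 GeV\\
$\tan\beta$ & 10\\
\hline
$\sqrt s$ & 10 TeV\\
integrated luminosity ${\cal L}$ & 10 ab$^{-1}$\\
$\alpha_2=g^2/4\pi$ & 0.032\\
$\alpha_Y=g'^2/4\pi$ & 0.0108\\
\hline
\end{tabular}
\caption{BM parameters from Ref.~\cite{bbbsz} (upper part), with the machine
parameters and multi-TeV gauge couplings used here (lower part).}
\label{tab:bm}
\end{table}

By Goldstone equivalence (see {\it e.g.} Ref.~\cite{jung}), wino decay to a
higgsino and a $W$, $Z$ or $h$ is governed by the interaction
\be
-\sqrt2\,g\,H^\dagger T^a\,\overline{\tW}{}^a
(\sin\beta\,P_L+\cos\beta\,P_R)\Psi+{\rm h.c.}
\ee
Here $H$ is the light Higgs doublet, $\Psi$ is the Dirac higgsino doublet and
$T^a=\sigma^a/2$. There are two classes of final state: $H^\dagger\Psi$, which
we label $\zeta=+1$, and $H\overline\Psi$, with $\zeta=-1$. They differ by
$\sin\beta\leftrightarrow\cos\beta$. Within either class, the sum over doublet
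components gives ${\rm Tr}\,T^aT^b=\delta^{ab}/2$. For a wino at rest with
polarization $\vec P$, the boson direction $\hat k$ is then distributed as
\be
\frac{d\Gamma^{ab}_\zeta}{d\Omega}\propto\delta^{ab}
\left(1+\zeta\kappa\,\vec P\cdot\hat k\right),\qquad
\kappa=\frac{-\cos2\beta\,(M^2-\mu^2)}{M^2+\mu^2+2M\mu\sin2\beta}.
\label{eq:decay}
\ee
At the BM point, $\kappa\simeq0.92$. For a $\tW^-$, the class $\zeta=+1$ is the
$W^-$ mode, while $\zeta=-1$ comprises the $Z$ and $h$ modes.

After summing over $\zeta$, the decay matrix is proportional to the identity
in both spin and isospin. (The spin part is the known isotropy of Majorana
fermion decays\cite{kayser}.) We call a selection {\it inclusive} if it depends
only on the momenta of the decay products, not on their species or charges,
and if it does not veto extra radiation. The acceptance of such a selection
depends on the two wino momenta alone. In particular, it is independent of
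$m$.

\section{Heavy sleptons at a muon collider}
\label{sec:main}

\subsection{Wino pair production}
\label{ssec:pair}

Consider $\ell(l)\,\bar\ell(\bar l)\to\tW^a(p_1)\tW^b(p_2)$, where $\ell$ is
either member of the doublet $(\nu_\mu,\mu_L)$. Right-handed muons do not
contribute. Let $\hs=(l+\bar l)^2$ and $v=(1-4M^2/\hs)^{1/2}$, and let $c$ be
the cosine of the angle between $l$ and $p_1$ in the pair frame. Define
\be
t_1=M^2-t=\frac{\hs}{2}(1-vc),\qquad u_1=M^2-u=\frac{\hs}{2}(1+vc),
\ee
\be
\eps_t=\frac{\hs}{m^2-t},\qquad \eps_u=\frac{\hs}{m^2-u}.
\ee
With $J_\mu=\bar v(\bar l)\gamma_\mu P_Lu(l)$, the two spinor structures are
\be
\cT=\tfrac12J_\mu\,\bar u(p_1)\gamma^\mu P_Rv(p_2),\qquad
\cU=\tfrac12J_\mu\,\bar u(p_1)\gamma^\mu P_Lv(p_2).
\ee
For real coefficients $A$ and $B$, the sum over wino spins is
\be
F(A,B)\equiv\sum|A\cT+B\,\cU|^2=A^2t_1^2+B^2u_1^2+2AB\,M^2\hs .
\label{eq:F}
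\ee

There are three graphs: $s$-channel gauge boson exchange, and $t$- and
$u$-channel slepton exchange. After a Fierz transformation, their sum is the
following matrix in lepton isospin, up to an overall phase:
\be
{\cal M}^{ab}=\frac{2g^2}{\hs}\Big\{[T^b,T^a](\cT+\cU)
-\eps_t\,T^bT^a\,\cT+\eps_u\,T^aT^b\,\cU\Big\}.
\label{eq:amp}
\ee
For $\mu^-\mu^+\to\tW^-\tW^+$ this reduces to
\be
{\cal M}=\frac{g^2}{\hs}\left[(1-\eps_t)\cT+\cU\right],
\label{eq:charged}
\ee
which is the wino limit of the standard chargino amplitude\cite{choi}.

Using $T^bT^a=\frac14\delta^{ab}+\frac12[T^b,T^a]$, we split
Eq.~(\ref{eq:amp}) into total isospin $I=1$ and $I=0$:
\be
{\cal M}^{ab}=\frac{2g^2}{\hs}\Big\{[T^b,T^a]
\Big[\Big(1-\frac{\eps_t}{2}\Big)\cT+\Big(1-\frac{\eps_u}{2}\Big)\cU\Big]
-\frac{\delta^{ab}}{4}(\eps_t\cT-\eps_u\,\cU)\Big\}.
\ee
The first term is antisymmetric in $a,b$ and the second is symmetric, so they
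do not interfere in the sum over wino charges. The normalized initial states
are $\sqrt2\,T^c$ and ${\bf 1}/\sqrt2$. Projecting on them gives squared isospin
factors of 1 and $3/8$. Including a factor $1/2$ for identical particles, the
cross sections for definite lepton helicities are
\be
\frac{d\hat\sigma_1}{dc}=\frac{g^4v}{16\pi\hs^3}\,
F\Big(1-\frac{\eps_t}{2},1-\frac{\eps_u}{2}\Big),\qquad
\frac{d\hat\sigma_0}{dc}=\frac38\,\frac{g^4v}{16\pi\hs^3}\,F(\eps_t,-\eps_u).
\label{eq:sigI}
\ee
For $m\to\infty$, $\hat\sigma_0$ vanishes and
\be
\hat\sigma_1^\infty=\frac{g^4V}{12\pi\hs},\qquad V=\frac{v(3-v^2)}{2}.
\label{eq:siginf}
\ee

Suppose the initial state contains $I=0$ and $I=1$ in the ratio $\lambda:1$.
Define the local deficit by
\be
\hat\Delta(\hs,c)=1-\frac{d\hat\sigma_1+\lambda\,d\hat\sigma_0}
{d\hat\sigma_1^\infty}.
\ee
Then, for $0\le\lambda\le1$ and $\hat y\equiv\hs/m^2\le1$, and for every $M$
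and $c$,
\be
\psi(\hat y)\le\hat\Delta\le\hat y,\qquad
\psi(y)\equiv\frac{y\,(1+3y/8)}{(1+y)^2}.
\label{eq:local}
\ee

To prove this, set $w=(t_1^2+M^2\hs)/F(1,1)$, so that
$1-w=(u_1^2+M^2\hs)/F(1,1)$ and $0\le w\le1$. Expanding Eq.~(\ref{eq:sigI})
gives
\be
\hat\Delta=w\eps_t+(1-w)\eps_u
-\frac{\frac14F(\eps_t,\eps_u)+\frac{3\lambda}{8}F(\eps_t,-\eps_u)}{F(1,1)}.
\label{eq:expand}
\ee
Since $-\hs\le t,u\le0$, both $\eps_t$ and $\eps_u$ lie in
$[\hat y/(1+\hat y),\,\hat y]$. The upper bound now follows from $F\ge0$.
For the lower bound, $2\eps_t\eps_u\le\eps_t^2+\eps_u^2$ implies
\be
F(\eps_t,\pm\eps_u)\le F(1,1)\left[w\eps_t^2+(1-w)\eps_u^2\right].
\ee
Hence $\hat\Delta\ge w\phi(\eps_t)+(1-w)\phi(\eps_u)$, where
$\phi(\eps)=\eps-\frac58\eps^2$. The function $\phi$ is concave, so its minimum
on $[\hat y/(1+\hat y),\,1]$ lies at an endpoint. The left endpoint is at most
$1/2$, so the value there is at most $\phi(1/2)=11/32$, which is below
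$\phi(1)=3/8$. The minimum is therefore $\phi(\hat y/(1+\hat y))=\psi(\hat y)$.
This proves Eq.~(\ref{eq:local}). The two sides agree to first order in
$\hat y$.

Flavor mixing among heavy sleptons does not weaken the lower bound. For a mass
matrix $m_L^2$, convexity of the function $1/x$ gives
\be
\eps_t=\hs\left[(m_L^2-t)^{-1}\right]_{22}\ge\frac{\hs}{(m_L^2)_{22}-t},
\ee
and likewise for $\eps_u$. If all eigenstates with a muon component are
heavier than $\sqrt{\hs}$, we still have $\eps_{t,u}\le1$. The lower bound then
holds with $m^2=(m_L^2)_{22}$.

For a mass fit one can use the exact angular average. Put $r=M^2/\hs$,
$\rho=(m^2-M^2)/\hs$ and $\Lambda=\ln[(2\rho+1+v)/(2\rho+1-v)]$. Integrating
Eq.~(\ref{eq:expand}) with weight $F(1,1)$ gives
\begin{align}
\overline\Delta&=\frac3V\Big[I_1-\frac{2+3\lambda}{8}I_2
-\frac{2-3\lambda}{8}I_3\Big],&
I_1&=v\Big(\frac12-\rho\Big)+(\rho^2+r)\Lambda,\nonumber\\
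I_2&=v-2\rho\Lambda+\frac{\rho^2v}{\rho^2+\rho+r},&
I_3&=\frac{2r\Lambda}{2\rho+1}.
\label{eq:exact}
\end{align}
At the BM point with $\hs=s$ and $\lambda=1$, this gives 9.8\%. The bounds
(\ref{eq:local}) are 9.4\% and 11.1\%.

\subsection{Electroweak radiation and cuts}
\label{ssec:rad}

We use the standard factorization of inclusive electroweak cross
sections\cite{ccc,bfw,mw,hmx,lepdf}. For a final state summed over isospin and
over extra radiation, the leading logarithms are resummed into universal,
non-negative parton distributions of the beams. These multiply tree-level
cross sections of the unbroken theory. Our bound needs no other property of
the distributions.

Let $L_{\mu\bar\mu}$, $L_{\nu\bar\nu}$, $L_{\mu\bar\nu}$ and $L_{\nu\bar\mu}$ be
the parton luminosities of the left-handed doublet. They depend on
$\tau=\hs/s$ and on the pair rapidity $Y$. The two neutral combinations are
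equal mixtures of $I=0$ and $I=1$, while the charged ones are pure $I=1$. Thus
\be
L_0=\tfrac12(L_{\mu\bar\mu}+L_{\nu\bar\nu}),\qquad
L_1=L_0+L_{\mu\bar\nu}+L_{\nu\bar\mu}.
\ee
It follows that $\lambda=L_0/L_1$ lies between 0 and 1, however much the beams
radiate. The number of annihilation events passing an inclusive selection is
\be
N(m)={\cal L}\int d\tau\,dY\,dc\;{\cal A}(\tau,Y,c)
\left[L_1\frac{d\hat\sigma_1}{dc}+L_0\frac{d\hat\sigma_0}{dc}\right].
\label{eq:N}
\ee
By Sec.~\ref{sec:BM}, the same acceptance ${\cal A}\ge0$ applies to both
channels and to every $m$. Wino pairs from vector boson fusion do not depend on
$m$, and we count them as background.

Let $N_\infty=N(\infty)$, and let $\langle\cdots\rangle$ denote the average over
accepted events at $m=\infty$. Equation~(\ref{eq:N}) says that
$1-N/N_\infty=\langle\hat\Delta\rangle$. We apply Eq.~(\ref{eq:local}) with
$\hat y=\tau y$. Because $\psi(y)/y$ is decreasing, $\psi(\tau y)\ge\tau\psi(y)$
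for $\tau\le1$. This gives our main result,
\be
\boxed{\;\langle\tau\rangle\,\frac{y\,(1+3y/8)}{(1+y)^2}\;\le\;
1-\frac{N(m)}{N_\infty}\;\le\;\langle\tau\rangle\,y,
\qquad y=\frac{s}{m^2}\le1.\;}
\label{eq:main}
\ee
Radiation can change $N_\infty$ by a large factor. It affects this bound only
by lowering the mean collision energy.

\subsection{Normalization from quark pair production}
\label{ssec:norm}

To see a deficit one must know $N_\infty$, and hence $L_1$. This luminosity
contains Sudakov double logarithms. It can be measured in the same run from
$q\bar q'+X$ production, summed over all six flavors and all charges.

Annihilation of a definite helicity state into massless chiral fermions has
cross section $G^2/12\pi\hs$, where $G^2$ is the squared product of couplings
summed over final states. The three quark generations have total $SU(2)$ index
$9/2$, and their squared hypercharges sum to $11/2$. Therefore
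\be
G^2_{I=1}=\frac{g^4}{2}\cdot\frac92,\qquad
G^2_{I=0}=\frac{g'^4}{2}\cdot\frac{11}{2},\qquad
G^2_{\mu_R}=g'^4\cdot\frac{11}{2}.
\ee
Interference between $SU(2)$ and hypercharge exchange cancels in the sum over
each doublet. With $L_R$ the luminosity of right-handed muons,
\be
\frac{d\sigma_{q\bar q}}{d\tau\,dY}=\frac{9g^4L_1+11g'^4(L_0+2L_R)}{48\pi\hs}.
\ee
Now write $L_0=L_L-L_1$, where $L_L$ is the sum of the four doublet
luminosities. Solving for $L_1$ and using Eq.~(\ref{eq:siginf}), we find
\be
\frac{d\sigma^\infty_{\tW\tW}}{d\tau\,dY}=\frac{4V}{9-11g'^4/g^4}
\left[\frac{d\sigma_{q\bar q}}{d\tau\,dY}
-\frac{11g'^4}{48\pi\hs}\,(L_L+2L_R)\right].
\label{eq:sumrule}
\ee
The luminosities $L_L$ and $L_R$ are built from the isosinglet distributions
$f_{\mu_L}+f_\nu$ and $f_{\mu_R}$. These obey ordinary DGLAP equations, with no
Bloch--Nordsieck violating double logarithms\cite{ccc,mw}. All such logarithms
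in the wino rate are thus supplied by the measured dijet spectrum. The same
spectrum determines $\langle\tau\rangle$.

Without radiation, $L_0$, $L_1$ and $L_R$ have weights $1/8$, $1/8$ and $1/4$,
all at $\tau=1$. Then $\sigma_{q\bar q}=8.0$ fb, and the subtracted term is 49\%
of it. A sample of $8\times10^4$ dijets therefore fixes $N_\infty$ with a
statistical error $\delta_q\simeq0.35\%/0.51\simeq0.7\%$.

\subsection{Event rates}
\label{ssec:rates}

For a projection we need estimates of $N_\infty$ and $\langle\tau\rangle$. We
solve the valence evolution equations with fixed couplings, up to the scale
$Q=\sqrt s$. The splitting function is $P(z)=(1+z^2)/(1-z)$. Below $m_W$ only
photons are emitted, and we take $\alpha=1/132$. Above $m_W$, neutral emission
has strength $(\alpha_2+\alpha_Y)/4$. Charged emission has strength
$\alpha_2/2$, exchanges $\mu_L$ and $\nu$, and is cut off at
$z=1-m_W/Q$\cite{bfw,lepdf}. Up to powers of $m_W/Q$, the combinations
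$f_\pm=f_{\mu_L}\pm f_\nu$ obey
\begin{align}
\frac{df_+}{d\ln Q^2}&=\frac{\alpha_Y+3\alpha_2}{8\pi}\,[P]_+\otimes f_+,
\nonumber\\
\frac{df_-}{d\ln Q^2}&=\frac{\alpha_Y-\alpha_2}{8\pi}\,[P]_+\otimes f_-
-\frac{\alpha_2}{2\pi}\Big(\ln\frac{Q^2}{m_W^2}-\frac32\Big)f_- .
\end{align}
Since $L_1=\frac14(3f_+\otimes f_+-f_-\otimes f_-)$, integrals of smooth
functions of $\tau$ may be computed with
\be
L_1(\tau)=\tfrac1{16}\left[3D_{\eta_+}(\tau)-S\,D_{\eta_-}(\tau)\right].
\ee
In terms of $\ell_W=\ln(s/m_W^2)=9.65$ and
$\ell_\gamma=\ln(m_W^2/m_\mu^2)=13.3$, the parameters are
\begin{align}
\eta_+&=\frac2\pi\Big[\alpha\ell_\gamma+\frac{\alpha_Y+3\alpha_2}{4}\ell_W\Big]
=0.228,\qquad
\eta_-=\frac2\pi\Big[\alpha\ell_\gamma+\frac{\alpha_Y-\alpha_2}{4}\ell_W\Big]
=0.031,\nonumber\\
S&=\exp\Big[-\frac{\alpha_2}{2\pi}(\ell_W^2-3\ell_W)\Big]=0.72 .
\end{align}
The function $D_\eta$ is the usual non-singlet radiator\cite{radiator}. In
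second order exponentiated form,
\be
D_\eta=\frac{\eta\,e^{\eta(3/4-\gamma_E)}}{\Gamma(1+\eta)}(1-\tau)^{\eta-1}
\Big\{\frac{1+\tau^2}{2}-\frac\eta8\left[(1+3\tau^2)\ln\tau+2(1-\tau)^2\right]
\Big\}.
\ee
Define
\be
J_n^\pm=\int_{4M^2/s}^1d\tau\,\tau^{n-1}V D_{\eta_\pm},\qquad
K_n=\tfrac12\left(3J_n^+-SJ_n^-\right).
\ee
Before cuts, $\sigma^\infty_{\tW\tW}=K_0\sigma_*$ and
$\langle\tau\rangle=K_1/K_0$, where $\sigma_*=\pi\alpha_2^2/6s=2.09$ fb.
Table~\ref{tab:rates} gives these one-dimensional integrals, evaluated by hand
quadrature.

\begin{table}[htb]\centering
\begin{tabular}{cccccccc}
\hline
$M$ (TeV)&$J_0^+$&$J_1^+$&$J_0^-$&$J_1^-$&$K_0$&
$\sigma^\infty_{\tW\tW}$ (fb)&$\langle\tau\rangle$\\
\hline
1.0&1.39&0.99&1.05&1.00&1.71&3.6&0.66\\
1.936 (BM)&1.18&0.96&1.02&0.99&1.41&2.9&0.77\\
3.0&0.97&0.86&0.95&0.93&1.11&2.3&0.86\\
\hline
\end{tabular}
\caption{Leading-logarithmic estimates for inclusive wino pair production by
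lepton annihilation at $\sqrt s=10$ TeV, with sleptons decoupled.}
\label{tab:rates}
\end{table}

As a check, our solution gives the neutrino a beam momentum fraction
$\frac14(e^{-\eta_+/3}-\sqrt S\,e^{-\eta_-/3})=2.2\%$. The full numerical
evolution of Ref.~\cite{lepdf} gives 2.8\%. Changing the radiative shift
$1/\langle\tau\rangle-1$ by a similar 30\% would move the exclusion reach
below by about 4\%.

At the BM point, $N_\infty\simeq2.9\times10^4$. Equation~(\ref{eq:main}) then
gives a deficit of 7.2--8.6\%, or more than 2000 events. For $m=40$ TeV the
deficit is still 4.4--4.8\%.

Slepton exchange also produces $\tB\tB$ and $\tB\tW$ pairs. Their decays
resemble those of wino pairs, so they could refill part of the deficit. The
amplitudes are the slepton terms of Eq.~(\ref{eq:amp}), with $gT^a$ replaced by
$g'$ times the lepton hypercharge on each bino leg. As in the BM model, we take
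equal left and right slepton masses and gaugino masses of the same sign. The
$t$--$u$ interference is then negative. We overestimate the rates by dropping
this interference and the gaugino masses, and by setting $\eps_{t,u}=\hat y$.
The resulting cross sections grow with $\hs$, so we may also set $\hs=s$. The
total weights of $L_0$, $L_1$ and $L_R$ are at most $1/8$, $(3-S)/16$ and $1/4$.
Hence
\be
\sigma_{\tB\tB}+\sigma_{\tB\tW}\le\sigma_*\,y^2
\left[\frac{17}{8}\frac{g'^4}{g^4}+\frac{3-S}{8}\frac{g'^2}{g^2}\right]
\simeq0.24\,y^2\,\sigma^\infty_{\tW\tW}
\label{eq:bino}
\ee
for the BM wino mass. This is 0.3\% of the sample at $m=30$ TeV.

\subsection{Slepton mass reach}
\label{ssec:reach}

We assume that the selection leaves $\langle\tau\rangle$ unchanged, and that it
accepts binos as readily as winos. For the BM wino mass, the net deficit is then
at least
\be
\Delta_{\min}(y)=0.77\,\psi(y)-0.24\,y^2 .
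\ee
This equals 6.9\% at $m=30$ TeV and 4.3\% at 40 TeV. For a selection with
efficiency $e$ and purity $p$, the error on $N/N_\infty$ is given by
\be
\delta^2=\frac{1}{e\,p\,N_\infty}+\delta_q^2+\delta_{\rm sys}^2 .
\ee
We define the reach by $\Delta_{\min}=n\delta$, with $n=1.645$ for a one-sided
95\% CL limit and $n=5$ for discovery.

We have not simulated backgrounds or a detector, so $e$, $p$ and
$\delta_{\rm sys}$ are assumptions. We consider three cases.
\begin{itemize}
\item Case A is the statistical limit, with $e=p=1$, $\delta_q=0.7\%$ and
$\delta_{\rm sys}=0$.
\item Case B takes $e=0.25$ and $p=0.57$. These values were obtained for
chargino pairs decaying to two hadronic bosons plus missing energy, in a full
simulation of 3 TeV CLIC with SM and SUSY backgrounds\cite{clic}. We also
discard half of the dijets, so that $\delta_q=1.0\%$, and set
$\delta_{\rm sys}=1\%$.
\item Case C is the same as B, but with $\delta_{\rm sys}=2\%$.
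\end{itemize}

\begin{table}[htb]\centering
\begin{tabular}{ccccc}
\hline
case&$\delta$&95\% CL reach&$5\sigma$ reach&significance at BM\\
\hline
A&0.9\%&71 TeV&39 TeV&$7.7\sigma$\\
B&2.1\%&45 TeV&22 TeV&$3.3\sigma$\\
C&2.7\%&39 TeV&17 TeV&$2.6\sigma$\\
\hline
\end{tabular}
\caption{Projected reach in $m$ at $\sqrt s=10$ TeV with 10 ab$^{-1}$, for
the BM wino mass.}
\label{tab:reach}
\end{table}

Table~\ref{tab:reach} shows the results. The exclusion reach passes 40 TeV
whenever $\delta\lesssim2.6\%$. Since $\Delta_{\min}$ is concave in $y$ and
equals 6.0\% at $m=10.5$ TeV, the exclusion extends without a gap down to that
mass. Equation~(\ref{eq:bino}) is too crude for the remaining half TeV. There
the neglected propagator factor, $3\int_0^1x^2dx/(1+yx)^2\simeq0.35$ for light
gauginos, suppresses the bino term, and the net deficit is near 20\%.

The reach depends little on the wino mass. With the other rows of
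Table~\ref{tab:rates}, the case B limit is 43 TeV for $M=1$ TeV and 46 TeV for
$M=3$ TeV. If a deficit is seen at the BM point, the slope of $\Delta_{\min}$
indicates an error on $m$ of about 8\% in case A and 20\% in case B.

Several effects must be included before $\delta_{\rm sys}$ can reach the
assumed level.
\begin{itemize}
\item Hard one-loop corrections shift Eq.~(\ref{eq:sumrule}) by an amount we
expect to be a few percent. One example is the factor $1+\alpha_s/\pi$ in the
dijet rate. We have not computed these corrections, but the methods
exist\cite{oller,mpz}. Their dependence on $m$, including the difference
between gaugino and gauge couplings\cite{cfp}, is a higher order correction to
the deficit itself.
\item Wino-higgsino mixing is of order $2m_W^2/M^2\simeq0.3\%$, and the width
is $\Gamma/M\simeq\alpha_2/4=0.8\%$. Neither depends on $m$ at leading order.
\item The wino mass must be measured. From Table~\ref{tab:rates}, a 1\% error
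on $M$ moves $N_\infty$ by about 0.4\%.
\item Unequal efficiencies for $W$, $Z$ and $h$ must be corrected by
reweighting, so that the selection is inclusive. Boson fusion events must be
subtracted from both samples.
\end{itemize}

\subsection{Wino polarization}
\label{ssec:pol}

A deficit could also come from a misjudged efficiency or an unseen decay mode.
Slepton exchange differs from these because it is chiral: in
Eq.~(\ref{eq:charged}) it reduces $\cT$ but not $\cU$. This is why chargino
polarization is sensitive to sneutrinos\cite{choi,desch}. We now give a test of
this feature that needs no reconstruction of the wino momenta.

Let particle 1 be a $\tW^-$ with spin vector $s_1$. Summing only over the spin
of particle 2 gives
\be
\sum|A\cT+B\,\cU|^2=\tfrac12F(A,B)+M(At_1+Bu_1)\,s_1\cdot(Al-B\bar l).
\ee
Write this as $\frac12F\,(1-P\cdot s_1)$, with $P\cdot p_1=0$. The polarization
four-vector then satisfies
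\be
F\,MP^\mu=(At_1+Bu_1)\left[(At_1-Bu_1)\,p_1^\mu-2M^2(Al-B\bar l)^\mu\right].
\ee
We contract with $\bar l$ and with $l$, using
$2l\cdot p_1=2\bar l\cdot p_2=t_1$, $2\bar l\cdot p_1=2l\cdot p_2=u_1$ and
$t_1u_1-M^2\hs=\hs p_T^2$. The interference terms cancel:
\be
F\;\bar l\cdot(p_1+MP)=A^2t_1\hs p_T^2,\qquad
F\;l\cdot(p_1-MP)=B^2u_1\hs p_T^2 .
\ee
Multiply the first equation by $l\cdot p_2$ and the second by
$\bar l\cdot p_2$. Both products are linear in $l$ and in $\bar l$, so the
lepton energies drop out of their ratio. With $p^\pm=p^0\pm p^z$ and the $z$
axis along the $\mu^-$ beam,
\be
(p_1+MP)^+\,p_2^-=(A/B)^2\,(p_1-MP)^-\,p_2^+ .
\label{eq:lc}
\ee

Let $k_i$ be the momentum of the boson from wino $i$, and let $\zeta$ be the
decay class of wino 1. With $f=(1-\mu^2/M^2)/2$, Eq.~(\ref{eq:decay}) shows that
$k_i$ averages to $fp_i$ and that $\zeta k_1$ averages to $f\kappa MP/3$. The
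decay of wino 2, summed over classes, is independent of that of wino 1.
Therefore, when $A=B$,
\be
\Big\langle\Big(1+\frac{3\zeta}{\kappa}\Big)k_1^+k_2^-\Big\rangle=
\Big\langle\Big(1-\frac{3\zeta}{\kappa}\Big)k_1^-k_2^+\Big\rangle ,
\label{eq:null}
\ee
where the averages cover the full decay phase space.

Equation~(\ref{eq:null}) holds at each $(p_1,p_2)$, and hence for any
distribution of them. Without sleptons, $A=B$ in every charge channel. Collinear
radiation from the beams only rescales $l$ and $\bar l$, and soft radiation
does not act on the wino spins. The relation is thus unaffected by the
logarithmic corrections to production. Sleptons violate it: at Born level and
fixed wino momenta, the ratio of its two sides is $(1-\eps_t)^2$.

To gauge the statistical power, take $M^2\ll s$, $\mu=0$, $\kappa=1$ and no
radiation. The bosons then follow their parents, with energy fractions $x_i$.
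Let $z_i=\pm(2x_i-1)$, with the upper sign for a $W$, and let $d=1+c^2$.
Without sleptons, the signs are independent and equally likely, and the
density in $(c,z_1,z_2)$ is proportional to $d\,(1+z_1z_2)-2c\,(z_1+z_2)$.
Any function of $k_2$ multiplied by $\zeta$ has zero mean, and may be subtracted
from the difference of the two sides of Eq.~(\ref{eq:null}). Using this
freedom and adding the CP image gives the statistic
\be
O=32\,c\,x_1x_2+12\,d\,(x_2z_1+x_1z_2).
\ee
Its variance is $\langle40d^2-512c^2/9\rangle=59.5$, since
$\langle d^2\rangle=72/35$ and $\langle c^2\rangle=2/5$. To first order in $y$,
sleptons shift its mean to $-4y\langle(1-c^2)^2/d\rangle=-8y/5$. The error on
$y$ is thus $4.8/\sqrt N$, or 0.034 for $2\times10^4$ events with identified
charges and decay classes. This test is weaker than the rate measurement. It
would be useful mainly for $m\lesssim20$ TeV.

\section{Conclusions}
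\label{sec:conclude}

The heavy sleptons of natural SUSY do not decouple from a 10 TeV muon
collider. The second generation left doublet depletes wino pair production by
the amount bounded in Eq.~(\ref{eq:main}). The bound survives electroweak
radiation and any inclusive selection. The reference rate can be taken from
dijet data through Eq.~(\ref{eq:sumrule}), and Eq.~(\ref{eq:null}) offers an
independent check on the origin of a deficit. No energy scan is needed.

These relations are derived at leading order in the hard process. The reach
figures depend further on a leading-logarithmic estimate of the beam spectrum,
and on assumed efficiencies, purities and systematic errors. Those assumptions
should be tested by a one-loop calculation and a muon collider detector study.
The method does not constrain selectrons or squarks, unless their masses are
tied to the smuon mass by the model.

With a total rate error of 1--2\%, the projected exclusion reach is about
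45--70 TeV. This is nine to fourteen times the limit of direct production, and
lies above the natural window. If the winos of Ref.~\cite{bbbsz} are found,
counting them will test whether the second generation sleptons lie where the
landscape solution of the flavor problem places them.

\end{document}
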